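\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\kk{{\mathfrak k}}
\newcommand\NN{{\mathcal N}}
\newcommand\RR{{\mathcal R}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{Sufficient sets of scalar polynomial invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finitely many scalar polynomial curvature invariants determine all
the others, in every dimension and signature. For Riemannian and Lorentzian
metrics in dimension $n$, degenerate Kundt spacetimes included, $3n^3$ invariants
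of order at most $9n/4+2$ suffice, and both bounds are optimal up to constant
factors. In general, the necessary order grows at least doubly exponentially with
the index of the metric.
\end{abstract}

\maketitle

\section{Introduction}

The most direct way to compare two pseudo-Riemannian metrics is to compute their
scalar polynomial invariants (spi), the linear combinations of complete
contractions of products of the tensors $\nabla^r\op{Riem}$. An spi has
\emph{order} $\le k$ if only $r\le k$ occur in it. Fix the dimension and the
signature. We call a set of spi \emph{sufficient} if any two smooth metrics on a
manifold, for which these invariants coincide as functions, have all their spi
equal. Since only finitely many invariants can ever be computed, three questions
arise.

\begin{description}
\item[existence] Is there a finite sufficient set?
\item[order] How many derivatives of the curvature must it involve?
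\item[number] How many invariants must it contain?
\end{description}

Kruglikov and Schneider \cite{KS} note that the literature provides no sufficient
number of spi, and they classify generic Kundt spacetimes by rational
differential invariants instead. Questions about the order and the number are
also raised in \cite{BMSM}.

For Cartan invariants, $n(n+1)/2$ derivatives are enough in dimension $n$
\cite{C,Kar}, and bounds of this kind have been used for spi as well \cite{CMM}.
However, Cartan's argument does not apply to spi of arbitrary metrics. It stops as
soon as one differentiation yields nothing new, whereas spi can vanish identically
up to some order and be nonzero at the next one. The difficulty comes from the
metrics that are not characterized by their spi, such as degenerate Kundt
spacetimes \cite{CHP2,CHPP}.

The known results in general dimension concern constant invariants. A Riemannian
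metric whose spi of order $\le n(n-1)/2$ are constant is locally homogeneous, and
is locally determined by them \cite{PTV}. A Lorentzian metric whose spi of order
$\le2$ vanish has all spi zero \cite{CMPP}. Coley, Hervik and Pelavas
\cite[\S2.2]{CHP1} conjectured that for Lorentzian metrics constancy of the spi up
to some finite order implies constancy of all of them; see \cite{CHP3} for
dimension 4.

In this paper we show that a finite sufficient set exists in every signature,
which in particular proves this conjecture. Our main result is that for
Riemannian and Lorentzian metrics there is a sufficient set of at most $3n^3$
invariants of order at most $9n/4+2$. No genericity, analyticity or field
equations are assumed, and both bounds have the correct rate of growth. Higher
signatures behave very differently: the necessary order is at least doubly
exponential in the index. For instance, in dimension 15, where Cartan's bound is
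120, there is a metric whose spi vanish identically up to order 1803, but not to
all orders. For index $\ge2$ we do not obtain an explicit upper bound.

The paper is organized as follows. In Section \ref{S2} we prove existence and
recall what we need from invariant theory. In Section \ref{S3} we bound the order,
by extending Cartan's argument to the part of the curvature that is visible to
spi. Section \ref{S4} bounds the number of invariants and shows that both
estimates are sharp up to constants. The examples of higher index are given in
Section \ref{S5}.

\section{Setup: Curvature and Orbits}\label{S2}

We fix the notation, settle the existence question, and collect some facts about
orbits of the orthogonal group.

\subsection{Curvature and its invariants}

Let $V=\R^n$, $n\ge3$, carry a scalar product of signature $(p,q)$, where
$p\le q$ is the index. Let $G=O(V)$, with Lie algebra $\g$ and complexification
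$G_\C$. Denote by $\RR$ the space of algebraic curvature tensors, and put
$W_r=(V^*)^{\otimes r}\otimes\RR$. The first $r$ arguments of $T\in W_r$ are its
\emph{derivative arguments}, and $T(\xi)$, $T(\xi,\eta),\dots$ denote insertion
into the first of them.

In a frame field on an open set $U$, the tensor $\nabla^r\op{Riem}$ of a metric
$g$ is a map $R_r\colon U\to W_r$, and
\begin{equation}\label{cov}
R_{r+1}(\xi)=(\p_\xi+\Gamma_\xi)R_r,\qquad \xi\in V.
\end{equation}
Here $\p_\xi$ is the frame vector field and $\Gamma_\xi\colon U\to\g$. We write
$R_{\le k}=(R_0,\dots,R_k)$. By Weyl's theorem \cite{W}, the spi of order $\le k$
are the $G$-invariant polynomials in $R_{\le k}$ without constant term. By the
\emph{Ricci identities} we mean
\begin{equation}\label{Ricci}
R_{r+2}(\xi,\eta)-R_{r+2}(\eta,\xi)=R_0(\xi,\eta)\cdot R_r,\qquad
R_0(\xi,\eta)\in\g,
\end{equation}
together with their consequences under the derivations
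$R_j\mapsto R_{j+1}(\zeta)$. They show that a permutation of the derivative
arguments changes $R_r$ by an equivariant polynomial in $R_{\le r-2}$.

\begin{theorem}\label{Tfin}
In every dimension and signature there is a finite sufficient set of spi.
\end{theorem}

\begin{proof}
We use the Ritt--Raudenbush basis theorem \cite[Ch.~III]{Kol}: any set of partial
differential polynomials over $\mathbb Q$ in finitely many unknown functions has a
finite subset such that a power of each element of the set lies in the
differential ideal generated by the subset. For a complete contraction $I$, the
difference $I(g)-I(\tilde g)$ is a differential polynomial in
$g_{ij},g^{ij},\tilde g_{ij},\tilde g^{ij}$. Apply the theorem to the set of all
these differences. If the members of the finite subset vanish on a chart, then so
do their derivatives, and hence so do all the differences.
\end{proof}

Let $\sigma(p,q)$ be the least $k$ such that the spi of order $\le k$ form a
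sufficient set.

\begin{corollary}\label{CSI}
If the spi of order $\le\sigma(p,q)$ of a metric on a connected manifold are
constant (respectively, zero), then so are all its spi.
\end{corollary}

\begin{proof}
In a chart, compare the metric with its small translates (respectively, with a
flat metric).
\end{proof}

\subsection{Closed orbits}

Write a Cartan decomposition $\g=\mathfrak u\oplus\mathfrak p$. Every space of
tensors has a Euclidean product for which $\mathfrak u$ is skew and $\mathfrak p$
is symmetric. We use the following facts about a real tensor, or a finite tuple of
tensors, $T$; see \cite{Bi,PV,RS}.
\begin{itemize}
\item[(O1)] The orbit $GT$ is closed iff $G_\C T$ is closed, and then the
stabilizer of $T$ is reductive. Invariant polynomials separate closed
$G_\C$-orbits.
\item[(O2)] If $GT$ is not closed, then $e^{sX}T$ converges as $s\to+\infty$ for
some nonzero $X\in\g$ that is diagonalizable over $\R$.
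\item[(O3)] If $\langle XT,T\rangle=0$ for all $X\in\mathfrak p$, then $GT$ is
closed.
\end{itemize}
Let $\mathfrak a\subset\mathfrak p$ consist of the infinitesimal boosts in $p$
mutually orthogonal hyperbolic planes, with rapidities
$\lambda_1,\dots,\lambda_p$. We call such an element regular if the $|\lambda_a|$
are nonzero and distinct.

\begin{lemma}\label{Lmin}
Let $XT=0$ for a regular $X\in\mathfrak a$, and let $T_*$ be a shortest vector in
the closure of $\exp(\mathfrak a)T$. Then $GT_*$ is closed.
\end{lemma}

\begin{proof}
We have $\mathfrak p=\mathfrak a\oplus[X,\mathfrak u]$. Minimality gives
$\langle\mathfrak aT_*,T_*\rangle=0$. Since $XT_*=0$, we also have
$\langle[X,A]T_*,T_*\rangle=\langle AT_*,XT_*\rangle=0$ for $A\in\mathfrak u$.
Now apply (O3).
\end{proof}

\subsection{Boost weights}\label{S23}

Let $p=1$. Fix a boost $b\in\g$ with eigenspaces $V=V^{-1}\oplus V^0\oplus V^1$,
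and let $\ell$ span $V^{-1}$. The eigenvalues of $b$ on tensors are called
weights, and $T^w$ is the component of $T$ of weight $w$. The weights of $\g$ are
$0,\pm1$, and those of $\RR$ lie between $-2$ and $2$. Inserting a vector from
$V^j$ adds $j$ to the weight. In particular, vectors from
$\ell^\perp=V^{-1}\oplus V^0$ do not raise it.

If $T$ has no positive weights, then $e^{sb}T\to T^0$. Hence, for any equivariant
polynomial map $F$, the tensor $F(T)$ has no positive weights and
$F(T)^0=F(T^0)$. We call $T$ \emph{aligned} if some tensor in $GT$ has no positive
weights.

By (O2), a tensor with non-closed orbit is aligned, as was observed by Hervik
\cite{H1}. By Lemma \ref{Lmin}, a tensor fixed by a boost has closed orbit.
Conversely, an aligned tensor with closed orbit is conjugate to its limit, and so
is fixed by a boost. A non-aligned tensor has compact stabilizer, since this
stabilizer is reductive and contains no boost.

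Put $D^\circ=V^0\oplus V^1$, and let $\alpha$ be the covector with kernel
$D^\circ$ and $\alpha(\ell)=1$. It has weight 1. We will repeatedly use the
following observation.
\begin{itemize}
\item[$(*)$] If $E\in W_r$ is symmetric in its derivative arguments and
$E(\xi)=0$ for $\xi\in D^\circ$, then
$E=\alpha^{\otimes r}\otimes E(\ell,\dots,\ell)$, and all weights of $E$ are at
least $r-2$.
\end{itemize}

\subsection{Shrinking}

To \emph{shrink} $U$ is to replace it by a nonempty open subset. An identity
between continuous functions holds everywhere if, starting from any $U$, it holds
after shrinking.

By shrinking we can make finitely many ranks constant, and make finitely many
semialgebraic conditions on a smooth map hold or fail identically. Moreover, if a
semialgebraic condition on a smooth map $T(x)$ and an unknown $\gamma$ can be
solved for $\gamma$ at each $x$, then after shrinking it has a smooth solution
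$\gamma(x)$. Indeed, there is a semialgebraic choice $\gamma(T)$, and it is smooth
on the pieces of a finite partition into submanifolds \cite{BCR}. The preimage of
one of the pieces has interior points. We use these reductions without further
comment, and only finitely many times in each proof.

\section{Bounding the order}\label{S3}

In this section and the next one $p\le1$. We put
\[
L=\lfloor 9n/4\rfloor-1,\qquad N=L+3=\lfloor9n/4\rfloor+2.
\]

\subsection{Curvature fields}

If the curvature tensors have no positive weights, then spi see only the sequence
$R_r^0$. This sequence need not come from a metric on $U$, but we will see that it
retains a part of \eqref{cov}. The following notion covers both $R_r$ and $R^0_r$.

By an \emph{operator} we mean $Y=X+\Gamma$, where $X$ is a complex vector field on
$U$, called the vector part, and $\Gamma\colon U\to\g_\C$ is smooth. Operators act
on tensor-valued functions as derivations, and are closed under commutators.

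A \emph{curvature field} is a sequence of smooth maps
$S_r\colon U\to W_r\otimes\C$ satisfying the Ricci identities at each point,
together with a subbundle $D\subset U\times V_\C$ and operators $Y_\xi$, linear in
$\xi\in D$, such that
\begin{equation}\label{rec}
S_{r+1}(\xi)=Y_\xi S_r\qquad\text{for all }r\ge0,\ \xi\in D.
\end{equation}
We require it to be of one of two kinds.
\begin{itemize}
\item \emph{Regular}: $D=V_\C$.
\item \emph{Degenerate}: after a change of frame $U\to G_\C$, all $S_r$ have
weight 0 and $D=D^\circ_\C$. In addition, some operator with nowhere vanishing
vector part annihilates all $S_r$.
\end{itemize}
Both kinds are preserved by smooth changes of frame $U\to G_\C$. The sequence
$R_r$ of any metric is a regular curvature field.

Let $\NN_k$, $k\ge-1$, be the bundle of operators annihilating $S_0,\dots,S_k$.
Say that $Y$ \emph{represents} $\xi$ \emph{to order} $k$ if
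$YS_j=S_{j+1}(\xi)$ for $0\le j\le k$, and let $D_k\supset D$ be the bundle of
vectors that can be so represented. These are pointwise linear conditions, and we
assume that their ranks are constant for $k\le N$. Both $\NN_k$ and $D_k$ decrease
with $k$. The former depends only on $S_{\le k}$, and the latter only on
$S_{\le k+1}$.

\subsection{Stabilization}

For regular fields the next lemma is the classical argument of Cartan and Singer
\cite{C,S}. For degenerate fields, weights make up for the missing direction.

\begin{lemma}\label{Lstab}
Let $S$ be a curvature field with $\NN_k=\NN_{k+1}$. If $S$ is degenerate, assume
also that $k\ge2$ and $D_k=D_{k+1}$. Then for all $m\ge0$:
\begin{itemize}
\item[$(a_m)$] $ZS_m=0$ for every $Z\in\NN_k$;
\item[$(b_m)$] $YS_m=S_{m+1}(\xi)$ whenever $Y$ represents $\xi$ to order $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\xi\mapsto Y_\xi$ linearly from $D$ to $D_k$, so that $Y_\xi$ represents
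$\xi$ to order $k+1$. Two operators representing $\xi$ to order $k$ differ by an
element of $\NN_k$. So, given $(a_m)$, it is enough to check $(b_m)$ for
$Y=Y_\xi$. In particular both claims hold for $m\le k+1$. Let $m\ge k+2$, and
assume them for all smaller indices. In the degenerate case $m\ge4$, and we use
the frame from the definition.

\emph{Proof of $(a_m)$.} Let $Z$ and $\xi$ be sections of $\NN_k$ and $D_k$. For
$j<m$ we have $ZS_j=0$, and hence
\[
(ZS_{j+1})(\xi)=Z\bigl(S_{j+1}(\xi)\bigr)-S_{j+1}(Z\xi)
=[Z,Y_\xi]S_j-S_{j+1}(Z\xi).
\]
For $j\le k$ the left side vanishes, so $[Z,Y_\xi]$ represents $Z\xi$ to order
$k$. By $(b_{m-1})$ the right side then vanishes for $j=m-1$. Thus
$(ZS_m)(\xi)=0$ for $\xi\in D_k$, which settles the regular case. Applying $Z$ to
the Ricci identities shows that $ZS_m$ is symmetric in its derivative arguments.
In the degenerate case, $(*)$ now shows that its weights are at least $m-2\ge2$.
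They are also at most 1, because $S_m$ has weight 0. So $ZS_m=0$.

\emph{Proof of $(b_m)$.} If $D_k=D$, this is \eqref{rec}. Otherwise $S$ is
degenerate and $D_k=V_\C$. The tensor $E$ given by
$E(\xi)=S_{m+1}(\xi)-Y_\xi S_m$ vanishes on $D$. We claim that it is symmetric in
its $m+1$ derivative arguments. Symmetry in the last $m$ of them follows by
applying $Y_\xi$ to the Ricci identities for $S_m$ and using $(b_j)$ for $j<m$.
For the first two, take constant $\xi,\eta$ and put
\begin{equation}\label{Z}
Z=[Y_\xi,Y_\eta]-Y_{Y_\xi\eta-Y_\eta\xi}-S_0(\xi,\eta).
\end{equation}
For $j<m$, the Leibniz rule and $(b_j)$ give
\begin{equation}\label{ZZ}
(Y_\xi S_{j+1})(\eta)-(Y_\eta S_{j+1})(\xi)-S_0(\xi,\eta)\cdot S_j=ZS_j.
\end{equation}
For $j\le k$ the left side vanishes by $(b_{j+1})$ and \eqref{Ricci}, so
$Z\in\NN_k$. Therefore $ZS_{m-1}=0$, and \eqref{ZZ} with $j=m-1$ gives
$E(\xi,\eta)=E(\eta,\xi)$. By $(*)$, the weights of $E(\ell)$ are at least
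$m-2\ge2$. But those of $S_{m+1}(\ell)-Y_\ell S_m$ are at most 1. Hence $E=0$.
\end{proof}

To see how soon stabilization occurs we bound chains of subgroups, as Gromov did
for Singer's theorem \cite{G}.

\begin{lemma}\label{Lchain}
Consider a set of indices $k\ge-1$ for which $G_\C S_{\le k}$ is closed. Among the
corresponding bundles $\NN_k$ at most $L+1$ are distinct. At most $L$ are distinct
if each of these $S_{\le k}$ is fixed by a boost, and at most $L-1$ if $S$ is
degenerate.
\end{lemma}

\begin{proof}
At a point $x$, the kernel of the vector part $\NN_k\to T_xU\otimes\C$ is the
stabilizer algebra of $S_{\le k}(x)$. By (O1) these algebras come from a chain of
connected reductive subgroups of $SO(n,\C)$. Choosing nested maximal compact
subgroups gives a chain of connected closed subgroups of $SO(n)$. By
\cite[Theorem~1]{BLS}, such a chain has at most $n+\lfloor n/4\rfloor-1=L-n$ strict
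inclusions, and hence one less if it does not reach the trivial group. The image
of the vector part drops at most $n$ times, and at most $n-1$ times if $S$ is
degenerate.
\end{proof}

\subsection{Aligned spacetimes}

We now show that alignment up to order $N$ persists to all orders. Step 2 below
produces a Kundt congruence. For results of this kind in dimensions 3 and 4, and
for certain algebraic types in general dimension, see \cite{CHP2,AW}. We need a
version with control of the order. Step 3 is a known property of degenerate Kundt
metrics \cite{CHPP}, and is included for completeness.

\begin{proposition}\label{Pdich}
Let $g$ be Lorentzian. After shrinking, one of the following holds.
\begin{itemize}
\item[(I)] $R_{\le N}$ is nowhere aligned, and $R_{\le k}$ has closed orbit for all
but at most three $k\le N$.
\item[(II)] In some frame no $R_r$ has positive weights, and
$\Gamma^1_\xi R_r^{-1}=0$ for all $r\ge0$ and $\xi\in\ell^\perp$.
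\end{itemize}
\end{proposition}

\begin{proof}
We apply the preceding lemmas to the regular field $R$. Suppose first that
$R_{\le k}$ has closed orbit for all $k\le N$. If $R_{\le N}$ is not aligned, we
have (I). Otherwise $bR_{\le N}=0$ in some frame. Lemmas \ref{Lchain} and
\ref{Lstab} then give $bR_r=0$ for all $r$, and (II) holds.

Now let $k\le N$ be the first index for which the orbit of $T=R_{\le k}$ is not
closed. Then $T$ is aligned, so each $R_{\le j}$ with $j<k$ is fixed by a boost.
No boost fixes $T$. Hence $\NN_{-1},\dots,\NN_{k-1}$ are distinct by Lemma
\ref{Lstab}, and Lemma \ref{Lchain} gives $k+1\le L$. In particular $k+3<N$. If
$R_{\le k+3}$ is not aligned, we have (I). So assume that it has no positive
weights in our frame. We prove (II) in three steps.

\emph{Step 1: there is an equivariant polynomial map $F$ such that the highest
weight of $F(T)$ is $-1$ or $-2$.} Changing the frame by $\exp\g^{-1}$, we arrange
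that either $T^{-1}=0$ or $T^{-1}\notin\g T^0$. Since $T\ne T^0$ and $\g T^0$ has
only the weights $0,\pm1$, we get
\[
T=T^0+T^{-a}+(\text{lower weights}),\qquad a\ge1,\quad T^{-a}\notin\g T^0.
\]
Let $d=\dim\g T^0$, and let $F(T)$ be the $(d+1)$-st exterior power of the linear
map $\g\ni A\mapsto AT$. As $F(T^0)=0$, all weights of $F(T)$ are negative. Choose
$A_1,\dots,A_d\in\g$ of pure weights such that the $A_iT^0$ are independent. The
value of $F(T)^{-a}$ on $A_1\wedge\dots\wedge A_d\wedge b$ is
\[
-a\,A_1T^0\wedge\dots\wedge A_dT^0\wedge T^{-a}\ne0.
\]
Note that this computation also shows, for any tensor of the displayed form, that
its orbit has larger dimension than that of its limit, and so is not closed.

It remains to check that $a\le2$. This is clear for $k=0$. Suppose $k\ge1$ and
$a\ge3$. Then $R_{\le k-1}$ has closed orbit and has no weights $-1,-2$. By the
preceding note it has pure weight 0 on $U$. Now \eqref{cov} shows that the weights
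of $R_k$ are at least $-2$. Thus $T=T^0$, a contradiction.

\emph{Step 2: $\Gamma^1_\xi=0$ for $\xi\in\ell^\perp$.} Let $f=F(R_{\le k})$ have
highest weight $-e$, where $e\in\{1,2\}$ and $f^{-e}$ vanishes nowhere. The tensor
$\nabla^{e+1}f$ is an equivariant polynomial in $R_{\le k+3}$. Hence
$(\nabla^{e+1}f)(\xi,\dots,\xi)$ has no positive weights for $\xi\in\ell^\perp$.
This expression equals $(\p_\xi+\Gamma_\xi)^{e+1}f$ plus terms in which at most
$e$ operators $\p_\eta+\Gamma_\eta$ act on $f$. Each operator raises the highest
weight by at most 1. Taking the component of weight 1, we obtain
\[
(\Gamma_\xi^1)^{e+1}f^{-e}=0.
\]
A nonzero $A\in\g^1$ belongs to an $\mathfrak{sl}_2$-triple with neutral element
$2b$, so $A^{2e}$ is injective on tensors of weight $-e$. Since $e+1\le2e$, we
conclude that $\Gamma^1_\xi=0$.

\emph{Step 3: no $R_r$ has positive weights.} This is known for $r\le3$. Assume it
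for $R_{\le r}$ with $r\ge3$, and let $E$ be the part of $R_{r+1}$ of positive
weight. It is symmetric in the derivative arguments by the Ricci identities. By
\eqref{cov} and Step 2, the weights of $R_{r+1}(\xi)$ are at most 0 for
$\xi\in\ell^\perp$, and at most 1 for $\xi\in V^1$. So $E$ vanishes on $D^\circ$.
Moreover, the weights of $R_{r+1}(\ell,\dots,\ell)\in\RR$ are at most $-r\le-3$, so
this tensor vanishes, and so does each of its weight components. By $(*)$, $E=0$.
\end{proof}

We regard Riemannian metrics as belonging to case (I). In case (I) we put
$S_r=R_r$, and in case (II) we put $S_r=R_r^0$. In the latter case the Ricci
identities pass to the limit. Taking in \eqref{cov} the components of weight 0 for
$\xi\in\ell^\perp$, and of weight 1 for $\xi\in V^1$, we get
\begin{equation}\label{YII}
\begin{gathered}
S_{r+1}(\xi)=(\p_\xi+\Gamma^0_\xi)S_r\quad(\xi\in V^0),\qquad
S_{r+1}(\xi)=\Gamma^1_\xi S_r\quad(\xi\in V^1),\\
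(\p_\ell+\Gamma^0_\ell)S_r=0.
\end{gathered}
\end{equation}
So $S$ is a degenerate curvature field. In both cases we call $S$ the
\emph{reduced curvature} of $g$. The orbit of $S_{\le N}$ is closed, and every spi
of $g$ is obtained by evaluating the same invariant polynomial on $S$.

\subsection{The sufficient order}

We can now compare two metrics.

\begin{theorem}\label{Torder}
For Riemannian and Lorentzian metrics in dimension $n$, the spi of order at most
$N=\lfloor9n/4\rfloor+2$ form a sufficient set.
\end{theorem}

\begin{proof}
Let $g,\tilde g$ have the same spi of order $\le N$, and shrink so that their
reduced curvatures $S,\tilde S$ are defined. By (O1), $S_{\le N}$ and
$\tilde S_{\le N}$ lie in the same $G_\C$-orbit at each point. After shrinking and
applying a smooth change of frame $U\to G_\C$ to $\tilde S$, we have
$S_{\le N}=\tilde S_{\le N}$. It suffices to prove that $S_r=\tilde S_r$ for all
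$r$.

The two fields have the same $\NN_k$ for $k\le N$, and the same $D_k$ for $k<N$.
We claim that for some $k<N$ both satisfy the assumptions of Lemma \ref{Lstab}. If
both are regular, then at least $N-1=L+2$ of the indices $-1,\dots,N$ give closed
orbits, and the claim follows from Lemma \ref{Lchain}. If one of them is
degenerate, then all these indices give closed orbits. Among the $L$ values
$k=2,\dots,N-2$, at most $L-2$ have $\NN_k\ne\NN_{k+1}$, and at most one has
$D_k\ne D_{k+1}$. The claim follows again.

Suppose that $S_{\le m}=\tilde S_{\le m}$ for some $m\ge N$, and let
$E=S_{m+1}-\tilde S_{m+1}$. An operator represents $\xi$ to order $k$ for $S$ iff
it does so for $\tilde S$. Hence $E(\xi)=0$ for $\xi\in D_k$, by $(b_m)$. If
$D_k=V_\C$, then $E=0$. Otherwise $S$ is degenerate. By the Ricci identities $E$ is
symmetric in its derivative arguments, so by $(*)$ its weights are at least
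$m-1>0$. On the other hand $b\in\NN_k$, so $bE=0$ by $(a_{m+1})$ for both fields.
Again $E=0$, which completes the induction.
\end{proof}

\begin{remark}\label{Rstab}
With $\tilde g=g$, the proof shows that $\NN_N$ annihilates the whole reduced
curvature. For two metrics in case (I), it shows that all their curvature tensors
agree up to a complex change of frame. In the Riemannian case this change can be
taken real, and Cartan's theorem \cite{C} then provides local isometries near the
points of a dense open set.
\end{remark}

\section{Counting the invariants}\label{S4}

Let $\Phi=(f_1,\dots,f_s)$ generate the algebra of spi of order $\le N$, and write
$\Phi_g\colon U\to\R^s$ for its value on $g$. The number $s$ grows at least
exponentially with $n$. However, the components of $\Phi_g$ satisfy many
differential relations, and we use these to replace $\Phi$ by a much shorter list.

\subsection{Functional parameters}

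The point of the next lemma is that the number of independent variables equals the
rank of $\Phi_g$, even when this rank is zero.

\begin{lemma}\label{Lpar}
There are an integer $c$ with $2c+n+1\le3n^3$ and a countable set $\mathcal P$ of
polynomial differential operators
\[
P\colon C^\infty(\R^t,\R^c)\to C^\infty(\R^t,\R^s),\qquad 0\le t\le n,
\]
with constant coefficients and of order $\le N+1$, with the following property.
For every metric $g$, after shrinking, $\Phi_g=P(\varphi)\circ\pi$ for some
$P\in\mathcal P$, some smooth $\varphi$, and a submersion $\pi\colon U\to\R^t$,
where $t=\op{rank}\Phi_g$.
\end{lemma}

\begin{proof}
Let $S$ be the reduced curvature of $g$. Everything in this proof is real. Put
$(V',\g')=(V,\g)$ in case (I), and $(V',\g')=(V^0,\g^0)$ in case (II).

Let $\kk(x)\subset\g'$ be the stabilizer of $S_{\le N}(x)$. In case (I) it is the
Lie algebra of a compact subgroup of $G$. In case (II) it is the sum of $\R b$ and
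the Lie algebra of a compact subgroup of $O(V^0)$. A compact Lie group has
countably many conjugacy classes of closed subgroups \cite{Pa}. So by Baire's
theorem, after shrinking and changing the frame (by $O(V^0)$ in case (II)), $\kk$
is constant and belongs to a fixed countable list.

Let $\Sigma$ be a transversal to the fibers of $\Phi_g$, identified with an open
set in $\R^t$, and let $\pi$ be the projection to $\Sigma$ along the fibers. By
(O1), $S_{\le N}$ stays in one $G_\C$-orbit along each fiber. Hence every vector
tangent to a fiber is the vector part of an element $X+\Gamma\in\NN_N$. Taking the
real part, and in case (II) the part of weight 0, we can assume $\Gamma\in\g'$. By
Remark \ref{Rstab}, we may add such elements to the operators $Y_\xi$ given by
\eqref{cov} or \eqref{YII}. In this way we make them tangent to $\Sigma$, and from
now on we work on $\Sigma$. The $Y_\xi$ are given by at most
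$n\bigl(n+\binom n2\bigr)$ functions.

We can compute $S_{\le N}$ from the $Y_\xi$ and $S_0$, together with $S_1(\ell)$
and $S_2(\ell,\ell)$ in case (II). Indeed, a derivative argument from $D$ can be
moved to the first place by the Ricci identities, and then \eqref{rec} applies. In
case (II) the remaining components $S_r(\ell,\dots,\ell)\in\RR$ have weight $-r$,
so they vanish for $r\ge3$.

Most of $S_0$ is also determined by the $Y_\xi$. For constant $\xi,\eta\in V'$ we
have $Y_\xi\eta\in V'$, so the operator \eqref{Z} is defined. By \eqref{rec},
\eqref{Ricci} and \eqref{ZZ} it annihilates all $S_j$. Its vector part vanishes
because $\Phi_g|_\Sigma$ is an immersion, so it takes values in $\kk$. Thus the
$Y_\xi$ and their first derivatives determine the map
$S_0\colon\Lambda^2V'\to\g'$ modulo $\kk$. The projection of this map to $\kk$,
along a fixed invariant complement, lies in $\op{Hom}_\kk(\Lambda^2V',\kk)$. This
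space has dimension at most $\frac n2\binom n2\le n^3/4$, because $\kk_\C$ is a sum
of at most $n/2$ irreducible $\kk$-modules.

In case (II) we still need $S_1(\ell)$, $S_2(\ell,\ell)$, and the components of
$S_0$ with an argument in $V^{\pm1}$. They have distinct weights and lie in the
kernel of the restriction of $\RR$ to $V^0$. Together they account for at most
$\frac13(2n^3-6n^2+7n-3)$ functions. So we can take for $c$ the integer part of
\[
\tfrac12n^2(n+1)+\tfrac14n^3+\tfrac13(2n^3-6n^2+7n-3).
\]
Then $2c+n+1\le\frac{17}6n^3-3n^2+\frac{17}3n-1\le3n^3$. The formulas expressing
$\Phi_g|_\Sigma$ through these functions depend only on the case, on $t$ and on
$\kk$.
\end{proof}

\subsection{A sufficient number}

The remaining argument is a version, for jets, of the generic projection in
Whitney's embedding theorem.

\begin{theorem}\label{Tnumber}
For Riemannian and Lorentzian metrics in dimension $n$, there is a sufficient set
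of at most $3n^3$ spi, each of order at most $\lfloor9n/4\rfloor+2$.
\end{theorem}

\begin{proof}
Let $m=2c+n+1$, and choose $k\ge1$ so large that
\begin{equation}\label{count}
m\binom{k+t}t>(2c+n)\binom{k+N+1+t}t\qquad\text{for }0\le t\le n.
\end{equation}
Let $\mathcal J$ be the space of polynomial maps $\R^s\to\R^m$ of degree
$\le2k+1$.

Take $P,\tilde P\in\mathcal P$, in $t\ge\tilde t$ variables respectively. Consider
the pairs of $k$-jets at $0\in\R^t$ of the maps
\[
\Psi=P(\varphi),\qquad\tilde\Psi=\tilde P(\tilde\varphi)\circ\psi,\qquad
\psi\colon(\R^t,0)\to(\R^{\tilde t},0),
\]
such that $\Psi$ is an immersion at 0 and $\Psi(0)\ne\tilde\Psi(0)$. They form a
semialgebraic set whose dimension is at most the right side of \eqref{count}.

The $k$-jets of $J\in\mathcal J$ at two distinct points can be prescribed
arbitrarily. So for each such pair, the condition
$j^k_0(J\circ\Psi)=j^k_0(J\circ\tilde\Psi)$ defines a subspace of $\mathcal J$
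whose codimension is the left side of \eqref{count}. The union of these subspaces
therefore has measure zero. As $\mathcal P$ is countable, we can choose $J$ outside
all these unions, and after subtracting a constant $J(0)=0$.

The components of $J\circ\Phi$ are $m$ spi of order $\le N$. Suppose that they
coincide for $g$ and $\tilde g$, but $\Phi_g\ne\Phi_{\tilde g}$ at some point.
Shrink a neighborhood on which the two maps differ, so that Lemma \ref{Lpar}
applies to both metrics. Without loss of generality $t\ge\tilde t$. Restricting
both maps to a local section of $\pi$ gives a pair as above, contrary to the
choice of $J$. Hence $\Phi_g=\Phi_{\tilde g}$, and Theorem \ref{Torder} applies.
\end{proof}

\begin{remark}
In low dimensions it is better to keep all of $S_0$, $S_1(\ell)$, $S_2(\ell,\ell)$
as parameters, which requires at most $\dim\RR$ functions. For $n=4$ this gives
$c=40+20$. So 125 invariants of order $\le11$ suffice for all four-dimensional
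spacetimes.
\end{remark}

\subsection{Sharpness}

Homogeneous spaces already show that neither rate of growth can be improved. The
first construction below is in the spirit of the examples of Meusers \cite{Me}.

\begin{proposition}\label{Psharp}
For $n\ge5$ we have $\sigma(0,n)\ge n-3$ and $\sigma(1,n-1)\ge n-4$. In either
signature, a sufficient set has at least $\frac2{27}n^3-O(n^2)$ elements.
\end{proposition}

\begin{proof}
A flat factor does not change the spi, so it is enough to treat Riemannian metrics
with $n\ge4$.

Let $d=n-1$ and $A=e_1e_1^T+\Omega$, where $\Omega$ is the skew tridiagonal
$d\times d$ matrix with superdiagonal $(1,\dots,1,a)$. The metric
$dt^2+h_{ij}(t)dx^idx^j$ with $h=e^{tA^T}e^{tA}$ is homogeneous, and $h'=2ww^T$ for
$w=e^{tA^T}e_1$. The parameter $a$ first enters $w$ through the term
$\pm a\,t^{d-1}e_d/(d-1)!$. Hence the $(d-1)$-jet of $h$ at 0 does not depend on
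$a$, and neither do the spi of order $\le d-3$. But $h_{1d}^{(d)}(0)=\pm2a$, so one
component of $R_{d-2}$ is a nonconstant affine function of $a$. Thus the spi
$|R_{d-2}|^2$ depends on $a$, and $\sigma(0,n)\ge d-2$.

Next let $n=r+r'$. A surjective map $\Lambda^2\R^r\to\R^{r'}$ defines a
left-invariant metric on a two-step nilpotent group diffeomorphic to $\R^n$. If two
such metrics have the same spi, they are isometric \cite{PTV}, and then the two
maps lie in one orbit of $O(r)\times O(r')$ \cite{Wi}. A sufficient set therefore
gives an injective continuous map on a slice at a principal orbit. By invariance
of domain it has at least $r'\binom r2-\binom n2$ elements. Take
$r=\lceil2n/3\rceil$.
\end{proof}

\section{Metrics of higher index}\label{S5}

We now show that $\sigma(p,q)$ admits no polynomial, or even exponential, bound in
the dimension. Our examples are Walker metrics, and we make their invariants
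vanish by the boost limits of Hervik, Haarr and Yamamoto \cite{HHY}; see \cite{H2}
for such metrics in dimension 4. The exponents come from Sylvester's sequence:
\[
d_1=2,\qquad d_{2j}=d_{2j-1}+1,\qquad d_{2j+1}=d_{2j-1}d_{2j}.
\]
Thus $(d_a)=(2,3,6,7,42,43,1806,\dots)$, and
\begin{equation}\label{Syl}
d_{2m-1}\ge2^{2^{m-1}},\qquad\frac1{d_{2j-1}}=\frac1{d_{2j}}+\frac1{d_{2j+1}}.
\end{equation}

\begin{theorem}\label{Tlow}
For $m\ge2$ there is a metric of signature $(2m-1,2m)$, with polynomial
coefficients, whose spi of order $\le d_{2m-1}-3$ vanish identically, but which has
a nonzero spi. Consequently, for $4\le p\le q$,
\[
\sigma(p,q)\ge2^{2^{\lfloor p/2\rfloor-1}}-2.
\]
\end{theorem}

\begin{proof}
Let $p=2m-1$ and $B=\{2,4,\dots,p-1\}\cup\{p\}$. For small $\varepsilon\ne0$ put
\[
g=dx^2+2\sum_{a=1}^pdu_a\,dv_a+\varepsilon x^2\Bigl(\,\sum_{j=1}^{m-1}
v_{2j-1}\,du_{2j}\,du_{2j+1}+\sum_{a\in B}v_a^{d_a}\,du_1^2\Bigr).
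\]
The boost $(u_a,v_a)\mapsto(e^{-s\lambda_a}u_a,e^{s\lambda_a}v_a)$ preserves the
flat part. It multiplies the other terms by $e^{s\mu_j}$ and $e^{s\nu_a}$, where
\[
\mu_j=\lambda_{2j-1}-\lambda_{2j}-\lambda_{2j+1},\qquad
\nu_a=d_a\lambda_a-2\lambda_1\quad(a\in B).
\]

First take $\lambda_{2j}=1/d_{2j}-\delta$ and
$\lambda_{2j-1}=1/d_{2j-1}+2(j-1)\delta$, with $\delta>0$ small. Then all
$\lambda_a$ are positive, $\mu_j=-\delta$, $\nu_a<0$ for even $a$, and
$(d_p-1)\lambda_p<2\lambda_1$. Center the boost at an arbitrary point, and apply it
to the Taylor polynomial of $g$ of degree $d_p-1$ at that point. Re-expansion only
lowers the powers of the $v_a$, and the power $d_p$ of $v_p$ is cut off. So every
term containing $\varepsilon$ tends to zero as $s\to+\infty$. The spi of order
$\le d_p-3$ at the point are continuous invariant functions of the $(d_p-1)$-jet.
They therefore take their flat value, zero.

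Now take $\lambda_a=1/d_a$. By \eqref{Syl} all $\mu_j$ and $\nu_a$ vanish, so this
boost is an isometry fixing the origin. Thus a regular element of $\mathfrak a$
annihilates $T=R_{\le d_p}(0)$.

A term $\varepsilon x^2v_a^e\,du_i\,du_j$ of $g$ contributes a nonzero multiple of
$\varepsilon$ to the component
\[
R_e(\p_{v_a},\dots,\p_{v_a};\p_x,\p_{u_i},\p_x,\p_{u_j})
\]
of $T$, and all other contributions to it are $O(\varepsilon^2)$. So these
components are nonzero. Up to a common sign, their weights with respect to
$\mathfrak a$ are the linear forms $\mu_j$ and $\nu_a$. Since
$\sum_{a\in B}1/d_a=1/2$ by \eqref{Syl}, these forms satisfy
\[
\sum_{j=1}^{m-1}\mu_j+\sum_{a\in B}\frac{\nu_a}{d_a}=0.
\]
Hence a product of positive powers of the above components is a nonzero constant
on $\exp(\mathfrak a)T$. It follows that the vector $T_*$ of Lemma \ref{Lmin} is
nonzero. Its orbit is closed, so by (O1) some spi is nonzero on $T_*$, and
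therefore on $T$.

For the last claim, take $m=\lfloor p/2\rfloor$ for the given index, add a flat
factor, and use Corollary \ref{CSI}.
\end{proof}

\section{Conclusion}

For Riemannian and Lorentzian metrics, a single list of at most $3n^3$ invariants
distinguishes every two metrics that can be distinguished by spi at all. The least
possible order of such a list grows linearly with $n$, and its least possible
length cubically. Non-equivalent spacetimes on which the list agrees cannot be
separated by computing further spi. For them one needs Cartan invariants, or
rational differential invariants as in \cite{KS}.

Some questions remain open. The list in Theorem \ref{Tnumber} is generic rather
than explicit, and we do not know the best constants, even for $n=4$. For $p\ge2$,
Theorem \ref{Tfin} gives no estimate for $\sigma(p,q)$, and it would be interesting
to know whether the growth in Theorem \ref{Tlow} is the true one.

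\end{document}
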